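\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{con}{Conjecture}[section]
\newcommand{\del}{\backslash}

\begin{document}

\title{On Zero-free Regions of Tutte Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study real zeros of the multivariate Tutte polynomial $Z_G(q,\mathbf v)$.
For $0<q\le 32/27$ with $q\ne 1$, let $t\in[1/3,1)$ satisfy $(1+t)^2(1-t)=q$.
Jackson and Sokal conjectured that non-separable graphs with at least $m$ edges
have zero-free intervals of edge weights which increase to $(-1-t,\,t^2-1)$ as
$m\to\infty$. We prove this conjecture, for matroids as well as for graphs.
For $q<9/8$, where it was open, we show that the distance to the limit has exact
order $m^{-\alpha}$, where $\alpha=\log_2(2t/(1-t))$, and that all matroids with
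the wrong sign are series-parallel extensions of finitely many matroids.
It follows that the sign of the Tutte polynomial is computable in polynomial time
at every rational point of the limiting region, endpoints included. This settles
a region left open by Goldberg and Jerrum.
\end{abstract}

\section{Introduction}

All graphs and matroids in this article are finite, and our matroid terminology
follows Oxley~\cite{oxl}. A {\it connected} matroid is always assumed to have at
least two elements. Thus the connected graphic matroids are the cycle matroids of
the non-separable graphs with at least two edges. Let $M$ be a matroid with ground
set $E$ and rank function $r$, in which each element $e$ has a real {\it weight}
$y_e$. Its {\it multivariate Tutte polynomial} is
\begin{equation}\label{defZ}
Z(M)=\sum_{A\subseteq E}q^{r(E)-r(A)}\prod_{e\in A}(y_e-1).
\end{equation}
If $M$ is the cycle matroid of a connected graph $G$, then $qZ(M)$ is the Potts
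partition function $Z_G(q,\mathbf v)$ with $v_e=y_e-1$. Up to simple factors, the
weights $y_e\equiv0$ give the chromatic polynomial and the weights $y_e\equiv1-q$
give the flow polynomial. If $y_e\equiv y$ and $q=(1-x)(1-y)$, then
$Z(M)=(y-1)^{r(E)}T(M;x,y)$, where $T$ is the Tutte polynomial.

Jackson~\cite{jac} proved that chromatic polynomials have no zeros in
$(1,32/27]$, and Thomassen~\cite{tho} proved that their zeros are dense in
$[32/27,\infty)$. Jackson's theorem was carried over to flow polynomials by
Wakelin~\cite{wak} and to matroids by Edwards, Hierons and Jackson~\cite{ehj}.
Refining Jackson's method, Dong~\cite{dong} studied flow polynomials of graphs
with at most $k$ vertices of degree larger than three. He reduced such a graph by
deletion-contraction and by a formula for $2$-separations, as long as all terms
have the same sign, and described the graphs on which no reduction is possible.
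They form a family $\Theta$, generated from three parallel edges by repeatedly
replacing an edge with two digons in series, and they determine the zero-free
interval.

Jackson and Sokal~\cite{js} placed the number $32/27$ in the setting of
(\ref{defZ}). Let $0<q\le32/27$ with $q\ne1$, and let $t=t(q)$ be the unique
number in $[1/3,1)$ with
\begin{equation}\label{deft}
(1+t)^2(1-t)=q.
\end{equation}
The {\it dual} of a weight $y<1$ is $y^*=1-q/(1-y)$. For $-1<\sigma\le t$, let
$I(\sigma)$ be the set of $y<1$ such that $y>-\sigma$ and $y^*>-\sigma$. This is a
self-dual interval, and $I(t)=(-t,t^2)$ is the {\it diamond interval}
of~\cite{js}, written in the variable $y=1+v$. Put
\[
Q(M)=\frac{(-1)^{r(E)}Z(M)}{1-q}.
\]
For $m\ge2$, let $\tau_m$ be the supremum of those $\sigma\in(-1,t]$ for which
$Q(M)>0$ whenever $M$ is connected, has at least $m$ elements and has all its
weights in $I(\sigma)$. So $\tau_2\le\tau_3\le\cdots\le t$.

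The results of~\cite{js} give $\tau_m=t$ for $9/8\le q\le32/27$. For $q<9/8$ they
give proper subintervals of $I(t)$ for small values of $m$, for instance
$I(\sqrt{1-q}\,)$ when $q<1$ and $m=2$. In the last section of~\cite{js}, Jackson
and Sokal conjectured that the zero-free intervals for non-separable graphs with
at least $m$ edges increase to $I(t)$ as $m\to\infty$. They also conjectured that
real zeros are dense outside the limiting region. Ok and Perrett~\cite{op} proved
the density conjecture except in one region with $q>4$. To our knowledge, the
conjecture on zero-free intervals has remained open for $q<9/8$.

The main purpose of this article is to prove it. In Section~\ref{sec3} we show
that $\tau_m\to t$. The difficulty is that small matroids may have the wrong sign,
and a large matroid may become small under the usual reductions, so an induction
has no base case. We avoid this by first treating matroids with an element of
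weight $0$, and then writing general weights as averages of such weights.

In Section~\ref{sec4} we follow the plan of~\cite{dong} and describe the matroids
which resist the reductions. We show that every connected matroid with weights in
$[-t,t^2]$ and $Q(M)\le0$ comes from a finite list by the two operations which
make up Dong's replacement of an edge. In Section~\ref{sec5} we deduce that, for
$q<9/8$, the difference $t-\tau_m$ has exact order $m^{-\alpha}$, where
$\alpha=\log_2(2t/(1-t))$.

Our second purpose concerns the complexity of computing the sign of $T(G;x,y)$.
Goldberg and Jerrum~\cite{gj} determined it on most of the plane, but left open a
part of the square $|x|,|y|<1$ in which $q\le32/27$. In Section~\ref{sec6} we give
a polynomial-time algorithm whenever $\min\{x,y\}\ge-t$. This classifies all
rational points of the square apart from those on countably many arcs, which we do
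not resolve.

\section{Some basic results on Tutte polynomials}\label{sec2}

Let $M_1$ and $M_2$ be connected matroids with rank functions $r_1$ and $r_2$, and
with exactly one common element $p$. Their {\it $2$-sum} $M_1\oplus_2M_2$ has
ground set $(E(M_1)\cup E(M_2))-p$. For $A_i\subseteq E(M_i)-p$, the rank of
$A_1\cup A_2$ is $r_1(A_1)+r_2(A_2)-1$ if both $A_1$ and $A_2$ span $p$, and is
$r_1(A_1)+r_2(A_2)$ otherwise. We allow a part to be $U_{1,2}$, in which case the
operation only renames $p$.

The $2$-sum is connected. Circuits and cocircuits of $M_2$ which avoid $p$ remain
circuits and cocircuits in it. If deleting or contracting an element $e\ne p$
leaves $M_2$ connected, then this operation commutes with the $2$-sum. These facts
and the next lemma can be found in \cite[Chapters 7 and 8]{oxl}.

\begin{lem}[\cite{oxl}]\label{conn}
Let $M$ be a connected matroid.
\begin{enumerate}
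\item[(a)] If $|E|\le3$, then $M$ is $U_{1,2}$, $U_{1,3}$ or $U_{2,3}$.
\item[(b)] If $M$ is $3$-connected and $|E|\ge4$, then $M\del e$ and $M/e$ are
connected for every $e\in E$.
\item[(c)] If $M$ is not $3$-connected, then it is the $2$-sum of two connected
matroids, each with at least three elements.
\item[(d)] If $|E|\ge3$ and $M\del g$ is not connected, then $M$ is a series
connection along $g$. That is, $M=M_1\oplus_2U_{2,3}\oplus_2M_2$, where $U_{2,3}$
has elements $p_1,g,p_2$ and $M_i$ is a connected matroid containing $p_i$.
\end{enumerate}
\end{lem}

If $e$ is neither a loop nor a coloop, then (\ref{defZ}) gives
\begin{equation}\label{dc}
Q(M)=Q(M\del e)+(1-y_e)Q(M/e).
\end{equation}
If all weights are less than $1$ and the dual matroid $M^*$ has the weights
$y_e^*$, then replacing $A$ by $E\setminus A$ in (\ref{defZ}) gives
\begin{equation}\label{dual}
Q(M^*)=\frac{q^{|E|-r(E)}}{\prod_{e\in E}(1-y_e)}\,Q(M).
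\end{equation}
In particular,
\begin{equation}\label{small}
Q(U_{1,n})=1-\frac{\prod_e y_e}{1-q},\qquad
Q(U_{2,3})=\frac{\prod_e(1-y_e)}{q}\left(1-\frac{\prod_e y_e^*}{1-q}\right).
\end{equation}

For $S\subseteq E$, let $K_S(M)$ be the value of $Q(M)$ when the weights on $S$
are changed to $0$. We write $K_e$ and $K_{eg}$ when $S=\{e\}$ and $S=\{e,g\}$.
The function $Q(M)$ is affine in each weight. So if $K_p(M)\ne0$, there is a unique
number $\eta_p(M)$, independent of $y_p$, such that
\begin{equation}\label{eta}
Q(M)=K_p(M)\left(1-\frac{y_p\,\eta_p(M)}{1-q}\right)\quad\mbox{for all }y_p.
\end{equation}
For $U_{1,2}$ and $U_{1,3}$ we have $K_p=1$, and $\eta_p$ is the product of the
other weights. For $U_{2,3}$ with elements $p,g,h$, we have
\begin{equation}\label{series1}
K_p=2-q-y_g-y_h=\frac{(1-y_g)(1-y_h)(1-y_g^*y_h^*)}{q}
\end{equation}
and, when this is non-zero,
\begin{equation}\label{series2}
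\eta_p=\frac{1-q-y_gy_h}{K_p}=(y_g^*y_h^*)^*.
\end{equation}

The last result of this section is the well-known rule that one side of a
$2$-separation acts as a single element (see~\cite{js}). It takes the place of the
formula for $2$-separations in~\cite{dong}.

\begin{lem}\label{twosum}
Let $M=M_1\oplus_2M_2$ with common element $p$, and assume that $K_p(M_2)\ne0$.
If $p$ is given the weight $\eta_p(M_2)$ in $M_1$, then
\[
Q(M)=K_p(M_2)\,Q(M_1).
\]
\end{lem}

\begin{proof}
Sum $q^{r(M_i)-r_i(A)}\prod_{e\in A}(y_e-1)$ over $A\subseteq E(M_i)-p$. Let $w_i$
be the contribution of the sets which span $p$, and let $qu_i$ be the contribution
of the other sets. Then
\begin{align*}
Z(M_i)&=(q-1)u_i+y_p(u_i+w_i),\\
Z(M)&=(q-1)u_1u_2+(u_1+w_1)(u_2+w_2).
\end{align*}
Thus $K_p(M_2)=(-1)^{r(M_2)-1}u_2$ and $\eta_p(M_2)=(u_2+w_2)/u_2$. With this
weight on $p$ we get $Z(M)=u_2Z(M_1)$. As $r(M)=r(M_1)+r(M_2)-1$, the result
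follows.
\end{proof}

\section{A theorem on a zero-free region}\label{sec3}

In Sections~\ref{sec3}--\ref{sec5}, $q$ is a number in $(0,32/27]\setminus\{1\}$,
and all constants may depend on $q$. Put
\[
J=[-t,t^2],\qquad \gamma=|1-q|<1.
\]
By (\ref{deft}), $(-t)^*=t^2$ and $1-q=t^3+t^2-t$. The map $y\mapsto y^*$ is a
decreasing involution, so $J^*=J$. Also $J$ contains $0$ and $0^*=1-q$, and a
product of two numbers in $J$ lies in $[-t^3,t^2]\subseteq J$.

We begin with the induction of \cite{jac,ehj,js,dong}. We apply it to $K_p$ and
$\eta_p$ rather than to $Q$, since these have no exceptions among small matroids.

\begin{lem}\label{root}
Let $M$ be connected and let $p\in E$. If all weights on $E-p$ lie in $J$, then
$K_p(M)>0$ and $\eta_p(M)\in J$.
\end{lem}

\begin{proof}
We use induction on $|E|$. For $|E|\le3$ the result follows from
(\ref{small}), (\ref{series1}) and (\ref{series2}). Let $|E|\ge4$.

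Suppose that $M$ is $3$-connected, and take $e\ne p$. The result holds for
$M\del e$ and $M/e$. As $1-y_e>0$, (\ref{dc}) shows that $K_p(M)>0$ and that
$\eta_p(M)$ is a convex combination of $\eta_p(M\del e)$ and $\eta_p(M/e)$.

Otherwise $M=M_1\oplus_2M_2$ with common element $b$, where $p\in E(M_1)$ and both
parts are smaller than $M$. Then $K_b(M_2)>0$ and $\eta_b(M_2)\in J$. Give $b$ this
weight in $M_1$. By Lemma~\ref{twosum}, $K_p(M)=K_b(M_2)K_p(M_1)>0$ and
$\eta_p(M)=\eta_p(M_1)\in J$.
\end{proof}

\begin{cor}\label{basic}
Let $M$ be connected, with all weights in $J$.
\begin{enumerate}
\item[(a)] If some element has weight $0$ or $1-q$, then $Q(M)>0$. In particular,
$K_S(M)>0$ for every non-empty $S\subseteq E$.
\item[(b)] $-K_e(M)/\gamma<Q(M)<2K_e(M)/\gamma$ for every $e\in E$.
\item[(c)] If $q\ge9/8$, then $Q(M)\ge0$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from (\ref{eta}), Lemma~\ref{root} and
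$J\subseteq(-1,1)$. For (c), note that
\begin{equation}\label{nine}
1-q+t^3=t(1+t)(2t-1).
\end{equation}
If $q\ge9/8$, then $t\le1/2$, and so $y_e\eta_e(M)\ge-t^3\ge1-q$. As $1-q<0$,
(\ref{eta}) gives $Q(M)\ge0$.
\end{proof}

We call $M$ {\it exceptional} if it is connected, its weights lie in $J$ and
$Q(M)\le0$. By Corollary~\ref{basic}(a), no weight of such a matroid is $0$. Let
$\widehat M$ be obtained from $M$ by changing each negative weight to $-t$ and each
positive weight to $t^2$. For $y\in J$, let $d(y)=\min\{y+t,\,t^2-y\}$.

\begin{lem}\label{average}
If $M$ is exceptional, then so is $\widehat M$, and
\[
\sum_{\emptyset\ne S\subseteq E}K_S(\widehat M)\prod_{e\in S}d(y_e)
\le-Q(\widehat M).
\]
\end{lem}

\begin{proof}
Let $\hat y_e$ be the weight of $e$ in $\widehat M$, and write
$y_e=(1-\varepsilon_e)\hat y_e+\varepsilon_e\cdot0$. As $|\hat y_e|<1$, we have
$d(y_e)\le\varepsilon_e<1$. Since $Q$ is affine in each weight,
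\[
0\ge\frac{Q(M)}{\prod_{e\in E}(1-\varepsilon_e)}
=Q(\widehat M)+\sum_{\emptyset\ne S\subseteq E}K_S(\widehat M)
\prod_{e\in S}\frac{\varepsilon_e}{1-\varepsilon_e}.
\]
Each $K_S(\widehat M)$ is positive by Corollary~\ref{basic}(a), and the result
follows.
\end{proof}

We can now prove the conjecture of Jackson and Sokal.

\begin{theo}\label{main}
Let $M$ be connected, with all weights in $J$. If
\[
\sum_{e\in E}d(y_e)\ge\frac1{|1-q|},
\]
then $Q(M)>0$. Consequently $t-\tau_m\le1/((1-t)\gamma m)$, and $\tau_m\to t$ as
$m\to\infty$.
\end{theo}

\begin{proof}
Suppose that $M$ is exceptional, and let $K=\min_eK_e(\widehat M)>0$. By
Lemma~\ref{average} and Corollary~\ref{basic}(b),
$K\sum_ed(y_e)\le-Q(\widehat M)<K/\gamma$. This proves the first assertion.

For $-1<\sigma\le t$ we have
\[
t^2-(-\sigma)^*=\frac{q(t-\sigma)}{(1+\sigma)(1+t)}\ge(1-t)(t-\sigma).
\]
Hence
\begin{equation}\label{dist}
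d(y)\ge(1-t)(t-\sigma)\quad\mbox{for all }y\in I(\sigma),
\end{equation}
and the bound on $\tau_m$ follows.
\end{proof}

If all weights equal $y$ and $x=y^*$, then
\begin{equation}\label{tutte}
T(M;x,y)=(1-q)(1-y)^{-r(E)}Q(M).
\end{equation}
Since $t$ is a continuous function of $q$, Theorem~\ref{main} has the following
form in the Tutte plane.

\begin{cor}
Let $\Omega$ be the set of $(x,y)\in(-1,1)^2$ for which $q=(1-x)(1-y)$ satisfies
$q\le32/27$, $q\ne1$ and $\min\{x,y\}>-t(q)$. For each compact set
$C\subseteq\Omega$, all but finitely many connected matroids $M$ have
$(1-q)T(M;x,y)>0$ throughout $C$.
\end{cor}

\section{The exceptional matroids}\label{sec4}

A connected matroid is called {\it extreme} if each of its weights is $-t$ or
$t^2$. By Lemma~\ref{average}, every exceptional matroid remains exceptional with
suitable extreme weights. We describe these matroids by means of two reductions.
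Let $M$ be connected with $|E|\ge3$.

A {\it reducible pair} is a parallel pair with both weights $-t$, or a series pair
with both weights $t^2$. To {\it merge} it, we delete one element of the parallel
pair and give the other the weight $t^2$, or we contract one element of the series
pair and give the other the weight $-t$. The result $M'$ is connected, and $M$ is
its $2$-sum with $U_{1,3}$ or $U_{2,3}$. By Lemma~\ref{twosum},
\begin{equation}\label{merge}
Q(M)=\kappa\,Q(M'),
\end{equation}
where $\kappa=1$ for a parallel pair and $\kappa=(1-t)^2(1+t)$ for a series pair.
An extreme matroid is {\it irreducible} if it has only two elements or has no
reducible pair.

An element $e$ is {\it removable} if $y_e=t^2$ and $M\del e$ is connected, or if
$y_e=-t$ and $M/e$ is connected. This connected minor is denoted by $M\ominus e$.
As $K_e(M)=Q(M\del e)+Q(M/e)$, (\ref{dc}) gives
\begin{equation}\label{remove}
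Q(M)=a_eK_e(M)+|y_e|\,Q(M\ominus e),
\end{equation}
where $a_e=1-t^2$ in the first case and $a_e=1$ in the second. Put $a=1-t^2$, so
that $a_e\ge a$. Both (\ref{merge}) and (\ref{remove}) hold for arbitrary weights
on the other elements.

\begin{lem}\label{step}
Let $M$ be connected with $|E|\ge3$, let $p\in E$, and let all weights on $E-p$ be
$-t$ or $t^2$. Then $E-p$ contains a reducible pair or a removable element.
\end{lem}

\begin{proof}
If $|E|=3$, then $E-p$ is a parallel or series pair, and one of its elements is
removable unless the pair is reducible. If $M$ is $3$-connected and $|E|\ge4$,
then every element of $E-p$ is removable. Otherwise write $M=M_1\oplus_2M_2$ as in
Lemma~\ref{conn}(c), with common element $b$ and with $p\in E(M_1)$. By induction,
$E(M_2)-b$ contains a reducible pair or a removable element of $M_2$, and it keeps
this property in $M$.
\end{proof}

In the next three lemmas we assume that $q<9/8$, that is, $t>1/2$. Let
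\[
\Gamma=\{z\in J:\ zw/(1-q)\le1\mbox{ for all }w\in J\}.
\]
This is a closed interval containing $0$. It has the following properties.
\begin{enumerate}
\item[(P1)] $\Gamma^*=\Gamma$. This follows from (\ref{dual}) for $U_{1,2}$.
\item[(P2)] If $M$ is connected with weights in $J$, and an element other than $p$
has weight $0$ or $1-q$, then $\eta_p(M)\in\Gamma$. Indeed, $Q(M)>0$ for every
$y_p\in J$ by Corollary~\ref{basic}(a).
\item[(P3)] $\Gamma$ contains neither $-t$ nor $t^2$. For $q<1$, this holds because
$t^2-(1-q)=t-t^3>0$ and $t^4-(1-q)=t(1-t)^2(1+t)>0$. For $q>1$, it holds because
$-t^3/(1-q)>1$ by (\ref{nine}).
\end{enumerate}

\begin{lem}\label{inside}
Let $q<9/8$. There is a constant $\theta\in[t^2,1)$ with the following property.
If $M$ and $p$ are as in Lemma~\ref{step} and $E-p$ contains no reducible pair,
then $\eta_p(M)^*\ge-\theta t$.
\end{lem}

\begin{proof}
By Lemma~\ref{step}, there is a removable element $e\ne p$. Let $N$ be $M$ with
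the weight of $e$ changed to $0$. Regarding (\ref{remove}) as an identity in
$y_p$, we obtain
\[
\eta_p(M)=\mu\,\eta_p(N)+(1-\mu)\,\eta_p(M\ominus e),\qquad
\mu=\frac{a_eK_{ep}(M)}{K_p(M)}\in(0,1).
\]
Corollary~\ref{basic}(b), applied with $y_p=0$, gives $\mu\ge a\gamma/2$. Moreover
$\eta_p(N)\in\Gamma$ by (P2), and $\eta_p(M\ominus e)\in J$. As $d$ is concave and
non-negative on $J$,
\[
d(\eta_p(M))\ge\frac{a\gamma}{2}\min_{z\in\Gamma}d(z).
\]
The right-hand side is a positive constant by (P3). Thus $\eta_p(M)$ is bounded
away from $t^2$, and its dual is bounded away from $-t$.
\end{proof}

\begin{lem}\label{compare}
Let $q<9/8$. There is a constant $C$ such that $K_S(M)\le CK_e(M)$ whenever $M$ is
irreducible, $|E|\ge3$, $e\in E$, and $S\subseteq E-e$ has one or two elements.
\end{lem}

\begin{proof}
We first prove the following claim.

\medskip\noindent{\bf Claim 1}: There is a constant $c>0$ with the following
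property. If $M$ is irreducible with $|E|\ge3$, and $N$ is obtained from $M$ by
changing the weight of one element $e$ to $0$ or $1-q$, then $Q(N)\ge cK_g(N)$ for
all $g\ne e$.
\medskip

The hypothesis is self-dual. By (\ref{dual}) and (\ref{eta}),
\[
\frac{Q(N^*)}{K_g(N^*)}=\frac{q}{(1-y_g)(1-\eta_g(N))}\cdot\frac{Q(N)}{K_g(N)},
\]
and the first factor on the right lies between $q/4$ and $q/a^2$. So we may assume
that $y_g=t^2$. If $N\del g$ is connected, then $Q(N\del g)>0$ by
Corollary~\ref{basic}(a), and (\ref{remove}) gives $Q(N)\ge aK_g(N)$.

Otherwise write $N=N_1\oplus_2U_{2,3}\oplus_2N_2$ as in Lemma~\ref{conn}(d), with
$e\in E(N_1)$. Put $z_i=\eta_{p_i}(N_i)^*\in J$. By Lemma~\ref{twosum} and
(\ref{small}), as a function of $y_g$,
\begin{equation}\label{triangle}
Q(N)=L\,(1-y_g)\left(1-\frac{z_1z_2y_g^*}{1-q}\right),
\end{equation}
where $L>0$ does not depend on $y_g$. By (P1) and (P2), $z_1\in\Gamma$.

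If $N_2$ has only two elements $p_2$ and $h$, then $\{g,h\}$ is a series pair of
$M$. So $y_h=-t$ and $z_2=t^2$. If $N_2$ has more elements, then
Lemma~\ref{inside} applies to $N_2$ and $p_2$. In both cases $z_2\ge-\theta t$.
Hence, for $y_g=t^2$,
\[
z_2y_g^*=-tz_2\in[-t^3,\theta t^2]\subseteq\theta J,
\]
and (\ref{triangle}) gives $Q(N)\ge La(1-\theta)$. Putting $y_g=0$ in
(\ref{triangle}) gives $K_g(N)=L(1-z_1z_2)\le2L$. This proves Claim 1.

\medskip
By Claim 1, $K_{gh}(M)\le K_g(M)/c$ for all distinct $g,h\in E$. Together with
Corollary~\ref{basic}(b), this yields
\[
K_g(M)\le\frac2\gamma K_{eg}(M)\le\frac{2}{c\gamma}K_e(M)
\quad\mbox{and}\quad
K_{gh}(M)\le\frac{2}{c^2\gamma}K_e(M)
\]
for all distinct $g,h\in E-e$.
\end{proof}

For $q<9/8$, put $\rho=t/(1-t)>1$, and let $j=1$ if $q<1$ and $j=2$ if $q>1$. If
$M$ is extreme with $Q(M)<0$, and $S$ is a set of $j$ elements of $M$, define
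\[
R(M,S)=K_S(M)/|Q(M)|.
\]
Applying Corollary~\ref{basic}(b) once or twice, we get
\begin{equation}\label{lower}
R(M,S)\ge\gamma^2/2.
\end{equation}
By (\ref{merge}) and (\ref{remove}), both reductions preserve the inequality
$Q<0$. We next show that they cannot increase $R$.

\begin{lem}\label{ratio}
Let $q<9/8$, let $M$ be extreme with $Q(M)<0$, and let $|S|=j$. Let $M'$ be
obtained from $M$ by removing a removable element outside $S$, or by merging a
reducible pair which has at most one element in $S$. Let $S'$ be the image of $S$
in $M'$. Then $R(M,S)\ge\beta R(M',S')$, where
\[
\beta=\left\{\begin{array}{ll}
1+a\gamma,&\mbox{for a removal};\\
\rho^2,&\mbox{for the merging of a series pair which meets }S;\\
1,&\mbox{otherwise}.
\end{array}\right.
\]
\end{lem}

\begin{proof}
Suppose that $M'=M\ominus e$. By (\ref{remove}) and Corollary~\ref{basic},
\[
|y_e||Q(M')|=|Q(M)|+a_eK_e(M)\ge(1+a\gamma)|Q(M)|.
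\]
With zero weights on $S$, (\ref{remove}) gives $K_S(M)\ge|y_e|K_S(M')$. The first
case follows.

If a pair disjoint from $S$ is merged, then both $Q$ and $K_S$ are divided by
$\kappa$. If a parallel pair meeting $S$ is merged, then both are unchanged.

Finally, let a series pair $\{g,h\}$ with $g\in S$ be merged into $g'$. If the
weight $-t$ of $g'$ is changed to $w$, then $Q(M')$ becomes
\[
K_{g'}(M')+\frac wt\,\bigl(K_{g'}(M')-Q(M')\bigr).
\]
For $y_g=0$ and $y_h=t^2$, (\ref{series1}) and (\ref{series2}) give $K_p=1-t+t^3$
and $K_p\eta_p=1-q$. Since $1-t+t^3+(1-q)/t=t^2+t^3=\kappa\rho^2$,
Lemma~\ref{twosum} gives
\[
K_g(M)=\kappa\rho^2K_{g'}(M')-\frac{1-q}{t}\,Q(M').
\]
This holds for arbitrary weights on $E\setminus\{g,h\}$. If $q<1$, then $S=\{g\}$
and $(1-q)Q(M')<0$. If $q>1$, we apply the identity with weight $0$ on the other
element of $S$, and then $(1-q)Q(M')<0$ by Corollary~\ref{basic}(a). In both cases
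$K_S(M)\ge\kappa\rho^2K_{S'}(M')$, and (\ref{merge}) completes the proof.
\end{proof}

A sequence of reductions applied to an extreme matroid defines a forest of rooted
binary trees. The leaves are the original elements, and the element created by a
merging is the parent of the two merged elements. The roots are the elements which
are removed or which remain at the end. Parallel and series mergings alternate on
each path from a leaf to its root, because each kind creates the weight required
by the other.

\begin{theo}\label{structure}
For each $q\in(0,32/27]\setminus\{1\}$, there is an integer $k=k(q)$ such that
every irreducible exceptional matroid has at most $k$ elements.
\end{theo}

\begin{proof}
Let $M$ be irreducible and exceptional, with $|E|\ge3$. By Lemma~\ref{step}, it has
a removable element $e$. Put $M_1=M\ominus e$. By (\ref{remove}),
\begin{equation}\label{first}
-|y_e|\,Q(M_1)\ge aK_e(M)>0.
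\end{equation}
If $q\ge9/8$, this contradicts Corollary~\ref{basic}(c), and we can take $k=2$.
Now let $q<9/8$.

For every set $S$ of $j$ elements of $M_1$, we have
$|y_e|K_S(M_1)\le K_S(M)\le CK_e(M)$ by (\ref{remove}) and Lemma~\ref{compare}. So
(\ref{first}) gives
\begin{equation}\label{upper}
R(M_1,S)\le C/a.
\end{equation}
Choose a positive integer $n$ such that
$(\min\{1+a\gamma,\rho^2\})^n>2C/(a\gamma^2)$. By Lemma~\ref{step}, we can apply
reductions to $M_1$ until two elements remain. Call the trees of these two elements
{\it final}.

\medskip\noindent{\bf Claim 1}: The forest has at most $n+1$ trees.
\medskip

Let $S$ consist of one leaf from each of $j$ final trees. Lemma~\ref{ratio} applies
to $S$ at every step. By (\ref{lower}) and (\ref{upper}), fewer than $n$ of the
steps are removals. So Claim 1 holds.

\medskip\noindent{\bf Claim 2}: Every leaf $g$ has depth less than $2n$.
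\medskip

If $j=1$, let $S=\{g\}$. If $j=2$, let $S=\{g,h\}$, where $h$ is a leaf of a final
tree which does not contain $g$. Lemma~\ref{ratio} applies to $S$ at every step up
to the creation of the root above $g$. By (\ref{lower}) and (\ref{upper}), there
are fewer than $n$ series mergings above $g$. As the two kinds of merging
alternate, Claim 2 holds.

\medskip
By the two claims, $|E|\le1+(n+1)4^n$.
\end{proof}

Mergings preserve the sign of $Q$. So Lemma~\ref{average} and
Theorem~\ref{structure} give the following description.

\begin{cor}\label{family}
If $M$ is exceptional, then $\widehat M$ is obtained from an extreme exceptional
matroid with at most $k$ elements by a sequence of the following operations:
\begin{enumerate}
\item[(i)] replace an element of weight $-t$ by two elements of weight $t^2$ in
series;
\item[(ii)] replace an element of weight $t^2$ by two parallel elements of weight
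$-t$.
\end{enumerate}
Conversely, every matroid obtained in this way is exceptional. In particular,
$Q(M)>0$ for every sufficiently large $3$-connected matroid $M$ with weights in the
closed interval $J$.
\end{cor}

\section{How fast $\tau_m$ converges}\label{sec5}

The bound in Theorem~\ref{main} has order $1/m$. We now find the true order. For
$q>1$, the graphs which attain it belong to the family $\Theta$ of~\cite{dong}.
As in the analysis of the diamond operation in~\cite{js}, we iterate a map on
weights, namely
\[
\varphi(\sigma)=-(\sigma^2)^*=\frac{q}{1-\sigma^2}-1,\qquad0\le\sigma<1.
\]
This map is increasing and convex, with $\varphi(t)=t$ and $\varphi'(t)=2t/(1-t)$.
We write $\varphi^i$ for its $i$th iterate.

\begin{theo}\label{rate}
Let $0<q<9/8$ with $q\ne1$, and let $\alpha=\log_2(2t/(1-t))>1$. There are positive
constants $c_1$ and $c_2$ such that
\[
c_1m^{-\alpha}\le t-\tau_m\le c_2m^{-\alpha}\quad\mbox{for all }m\ge2.
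\]
The lower bound holds even if $\tau_m$ is defined using only series-parallel graphs
with equal weights.
\end{theo}

\begin{proof}
We first prove the lower bound. By the inequalities in (P3), we can choose
$\delta\in(0,t-1/3]$ such that $(-s)^{j+1}/(1-q)>1$ for all $s\in[t-\delta,t]$.
Let $G_0$ consist of $j+1$ parallel edges, and let $G_{n+1}$ be obtained from $G_n$
by replacing every edge with two digons in series. Give all edges of $G_n$ the
weight $-\sigma$, where $\sigma=t-\delta(2\rho)^{-2n}$.

By convexity, $0\le t-\varphi(s)\le2\rho(t-s)$ for $0\le s\le t$. Hence
$\varphi^i(\sigma)\in[t-\delta,t]$ for $0\le i\le2n$. By (\ref{series2}), two
digons in series with weights $-s$ act as one edge of weight $-\varphi^2(s)$. So
Lemmas~\ref{twosum} and~\ref{root} show that the value of $Q$ for $G_n$ is a
positive multiple of
\[
1-\frac{(-\varphi^{2n}(\sigma))^{j+1}}{1-q}<0.
\]
As $1/3\le\sigma\le t$, we have $(1+\sigma)^2(1-\sigma)\ge q$, that is,
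$(-\sigma)^*\ge\sigma^2$. Thus $-\sigma\in I(\sigma')$ for every
$\sigma'\in(\sigma,t]$. For $n=\lceil\log_4m\rceil$, the graph $G_n$ has at least
$m$ edges. Therefore $t-\tau_m\ge\delta4^{-\alpha n}\ge\delta(4m)^{-\alpha}$.

For the upper bound we may assume that $m>k$. Let $\sigma<t$, and let $M$ be an
exceptional matroid with at least $m$ elements and with weights in $I(\sigma)$. Put
$\varepsilon=(1-t)(t-\sigma)$. It suffices to show that
$\varepsilon=O(m^{-\alpha})$. By Lemma~\ref{average} and (\ref{dist}),
$Q(\widehat M)<0$ and
\begin{equation}\label{sum}
\varepsilon^j\sum_{|S|=j}R(\widehat M,S)\le1.
\end{equation}

Merge reducible pairs in $\widehat M$ until it becomes irreducible. By
Theorem~\ref{structure}, some tree of the resulting forest has $n\ge m/k$ leaves.
As $n\ge2$, this tree has a vertex $u$ whose subtree contains between $n/3$ and
$2n/3$ of the leaves. Fewer than $3\cdot2^{\ell}$ vertices lie within distance
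$\ell$ of $u$. Hence there are sets $X_1$ and $X_2$ of leaves, respectively inside
and outside the subtree of $u$, such that $|X_i|\ge n/6$ and every leaf in
$X_1\cup X_2$ has distance at least $\ell_0=\log_2(n/18)$ from $u$.

Let $S$ consist of one leaf from each of $X_1,\dots,X_j$. Apply Lemma~\ref{ratio}
along the sequence of mergings. If $j=2$, stop just before the images of the two
leaves are merged with each other; the path between these leaves passes through $u$
and has length at least $2\ell_0$. In both cases, by alternation, at least
$(j\ell_0-4)/2$ of the steps merge a series pair which meets the image of $S$. So
(\ref{lower}) gives
\[
R(\widehat M,S)\ge\frac{\gamma^2}{2}\,\rho^{\,j\ell_0-4}
=\frac{\gamma^2}{2\rho^4}\left(\frac n{18}\right)^{j(\alpha-1)}.
\]
There are at least $(n/6)^j$ choices for $S$. By (\ref{sum}),
$\varepsilon=O(n^{-\alpha})=O(m^{-\alpha})$.
\end{proof}

\section{Computing the sign}\label{sec6}

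For fixed rational numbers $x$ and $y$, let $\mathrm{Sign}(x,y)$ be the problem of
deciding, for a given graph $G$, whether $T(G;x,y)$ is positive, negative or zero.
We consider the square $|x|,|y|<1$ and put $q=(1-x)(1-y)$. If $q=1$, the problem is
trivial, as $Z(M)=y^{|E|}$. Goldberg and Jerrum~\cite{gj} gave a polynomial-time
algorithm in this square for $x+y>0$, and proved the following result.

\begin{theo}[\cite{gj}]\label{hard}
Let $x,y\in(-1,1)$ be rational with $q\ne1$. If $q>32/27$, $x<-2y-1$ or $y<-2x-1$,
then $\mathrm{Sign}(x,y)$ is $\#\mathrm P$-hard.
\end{theo}

Part (i) of the next theorem rests on Theorems~\ref{main} and~\ref{structure}.
Part (ii) is a routine consequence of Theorem~\ref{hard} and the diamond operation
of~\cite{js}. We include it to show where the boundary lies.

\begin{theo}\label{sign}
Let $x,y\in(-1,1)$ be rational with $q\le32/27$ and $q\ne1$, and put
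$\sigma=-\min\{x,y\}$.
\begin{enumerate}
\item[(i)] If $\sigma\le t$, then $\mathrm{Sign}(x,y)$ can be solved in polynomial
time.
\item[(ii)] If $\sigma>t$, then there is a least $n\ge1$ with
$\varphi^n(\sigma)\ge1$. If $\varphi^n(\sigma)\ne1$, then $\mathrm{Sign}(x,y)$ is
$\#\mathrm P$-hard.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Here $y\in J$. The Tutte polynomial is multiplicative over blocks, and a loop
or a bridge contributes $y$ or $x$ respectively. So by (\ref{tutte}) it suffices to
find the sign of $Q(M)$ for the cycle matroid $M$ of a block with at least two
edges, all of weight $y$.

Suppose that $d(y)>0$. If $|E|\ge1/(\gamma\,d(y))$, then $Q(M)>0$ by
Theorem~\ref{main}. Otherwise $M$ has bounded size, and we evaluate (\ref{defZ}).

Suppose that $d(y)=0$. Then $M$ is extreme, and $\{-t,t^2\}=\{x,y\}$. Parallel
pairs are parallel edges and series pairs are $2$-edge-cuts. So in polynomial time
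we can merge reducible pairs until we reach an irreducible matroid $M'$. By
(\ref{merge}), $Q(M)$ and $Q(M')$ have the same sign. If $M'$ has more than $k$
elements, then $Q(M')>0$ by Theorem~\ref{structure}. Otherwise we evaluate $Q(M')$
directly.

(ii) For $t<s<1$ we have $(1+s)^2(1-s)<q$, that is, $\varphi(s)>s$. Also
$\varphi(s)\to\infty$ as $s\to1$. Hence $n$ exists.

Doubling every edge of the input graph reduces $\mathrm{Sign}((y^2)^*,y^2)$ to
$\mathrm{Sign}(x,y)$, and subdividing every edge reduces
$\mathrm{Sign}(x^2,(x^2)^*)$ to $\mathrm{Sign}(x,y)$. Indeed, the two evaluations
differ by a power of $1+y>0$ or of $1+x>0$ (see~\cite{jvw}). Apply $n-1$ such
steps, each time squaring the negative coordinate. We reach a rational point of the
square with the same $q$ and with coordinates $-s$ and $1-q/(1+s)$ in some order,
where $s=\varphi^{n-1}(\sigma)$. The inequality $\varphi(s)>1$ is equivalent to
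$1-q/(1+s)<2s-1$. So Theorem~\ref{hard} applies at this point.
\end{proof}

The points with $\varphi^n(\sigma)=1$ lie on countably many algebraic arcs. They
are the only points of the square at which we do not know the complexity of
$\mathrm{Sign}(x,y)$.

We close with a conjecture. By Corollary~\ref{family}, all large exceptional
matroids contain series or parallel pairs, even when the endpoints of $J$ are
allowed as weights. This suggests that the diamond interval is not the limit for
matroids of higher connectivity.

\begin{con}
For each $q\in(0,32/27]\setminus\{1\}$, there is an open interval containing
$[-t,t^2]$ such that $Q(M)>0$ for all sufficiently large $3$-connected matroids $M$
with weights in this interval.
\end{con}

\end{document}
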